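# The Regret of the Dynamic and Stochastic Knapsack Problem with Arbitrary Weights and Rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker inspects independent items one at a time and must accept or reject each on arrival, subject to a knapsack constraint. Weights and rewards have an arbitrary known joint distribution, with rewards in $[0,1]$. We determine, up to universal constants, her largest regret over all horizons up to $n$ and all capacities up to $c$. The answer is an explicit functional of the mean and the variance of the weight that an item demands at each price. No density, moment, or nondegeneracy condition is needed. For equal rewards and fixed capacity, the formula identifies exactly the weight distributions with logarithmic regret. When the capacity is unrestricted, the regret has order $\log^2 n$ for uniform weights and order $\sqrt{n\log\log n}/\log^2 n$ for exponential weights.

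## 1. Introduction

In the dynamic and stochastic knapsack problem (Papastavrou et al. 1996), a decision maker with capacity $x$ meets $k$ items, one per period. Item $t$ has weight $W_t\in(0,\infty)$ and reward $R_t\in[0,1]$. The pairs are independent copies of a pair $(W,R)$ whose law she knows. She sees each pair and at once accepts or rejects the item, possibly at random. The accepted weights may not sum to more than $x$. A period without an arrival is an item with reward zero.

Let $v_k(x)$ be her optimal expected reward, and let $R_k^*(x)$ be the reward of a prophet who sees all items in advance. For $n\ge1$ and $0<c\le\infty$, we study
$$
\operatorname{Reg}(n,c)=\sup_{k\le n,\;x\le c}\{\mathbb E R_k^*(x)-v_k(x)\}. \tag{1}
$$

Arlotto and Xie (2020) proved that this regret is $O(\log n)$ when $c$ is fixed, the rewards are equal, and the weight density is suitably regular near zero. They conjectured that the logarithmic order is correct for most continuous distributions, and they asked what happens when rewards depend on the item's type. Later work has found other rates for other classes of distributions. We give one formula that covers every distribution.

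Write $\rho=R/W$. At a price $q>0$ per unit of weight, an item demands $Y(q)=W\mathbf 1\{\rho>q\}$. Set
$$
s(q)=\mathbb E Y(q),\qquad \sigma^2(q)=\operatorname{Var}Y(q),\qquad \nu(A)=\mathbb E[W\mathbf 1\{\rho\in A\}].
$$
Thus $s(a)-s(b)=\nu((a,b])$.

**Definition 1 (Regret functional).** For $p,\alpha>0$, let
$$
\Gamma_p(\alpha)=\int_{p/2}^{p}\int_p^\infty
\frac{\sigma^2(b)}{s(a)-s(b)+\alpha/\min\{p-a,\,b-p\}}\;\frac{db\,da}{b-a},
\qquad
\mathcal L_k(p)=\inf_{\alpha>0}\{k\alpha+\Gamma_p(\alpha)\}.
$$
For an open interval $I$, let
$$
\Delta(I)=\int_I \operatorname{dist}(q,I^c)\,d\nu(q),\qquad
\Phi_k(I)=\min\Big\{\inf_{p\in I}\mathcal L_k(p),\;k\Delta(I)\Big\}.
$$
Finally, let
$$
\mathcal R(n,c)=\sup\{\Phi_k((a,b)):\ k\le n,\ 0<a<b<\infty,\ k\,s(a)\le c\}.
$$

**Theorem 1 (Regret for every distribution).** *There is a universal constant $C$ such that, for every law of $(W,R)$, every $n\ge1$, and every $0<c\le\infty$,*
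$$
C^{-1}\{1+\mathcal R(n,c)\}\le 1+\operatorname{Reg}(n,c)\le C\{1+\mathcal R(n,c)\}.
$$

The two terms of $\Phi_k(I)$ describe two options. The decision maker can commit to a price $p\in I$ and pay $\mathcal L_k(p)$ to absorb the fluctuations of demand. She can also leave the price undecided between the endpoints of $I$ and pay $k\Delta(I)$ for misjudging the items inside.

The first option has an exact meaning. Let $G(p)=\mathbb E(R-pW)^+$, so that $kG(p)+px$ is the usual upper bound on the prophet's expected reward. Define
$$
L_k(p)=\inf_{x\ge0}\{kG(p)+px-v_k(x)\}.
$$

**Theorem 2 (Loss at a fixed price).** *There is a universal constant $C$ such that, for every law, horizon $k$, and price $p>0$,*
$$
C^{-1}\{1+\mathcal L_k(p)\}\le 1+L_k(p)\le C\{1+\mathcal L_k(p)\}.
$$

Theorem 1 makes $\mathcal R(n,c)=O(\log n)$ a necessary and sufficient condition for logarithmic regret. The following corollaries evaluate the functional. Their constants may depend on the law and on $c$.

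**Corollary 1 (Equal rewards).** *Let $R=1$, and let $W$ have distribution $F$ and density $f$.*

1. *If $wf(w)\ge\kappa F(w)>0$ on some interval $(0,\bar w)$, then $\operatorname{Reg}(n,c)=O(\log n)$ for each fixed $c<\infty$. If also $wf(w)\le\kappa'F(w)$ there, then $\operatorname{Reg}(n,c)\asymp\log n$.*
2. *If $W$ is uniform on $(0,1)$, then $\operatorname{Reg}(n,\infty)\asymp\log^2n$.*
3. *If $W$ is exponential with mean one, then $\operatorname{Reg}(n,\infty)\asymp\sqrt{n\log\log n}\,/\log^2n$.*

Part 1 contains the regret bound of Arlotto and Xie. It also confirms their conjectured order, in the form (1), whenever $wf(w)/F(w)$ is bounded above and below near zero. The laws in parts 2 and 3 both belong to their typical class, so their logarithmic bound cannot hold uniformly in the capacity.

**Corollary 2 (Unequal rewards).** *Suppose that $W$ and $\rho$ are bounded. Suppose also that, for some $\gamma>1$ and $\kappa>0$, we have $\nu([p-r,p+r])\ge\kappa r^\gamma$ for all $p$ in the support of $\nu$ and all $r\le1$. Then*
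$$
\operatorname{Reg}(n,\infty)=O\big(n^{\frac12-\frac1{2\gamma}}(\log n)^{\frac12+\frac1{2\gamma}}\big).
$$
*This order is exact if, for some $p_0,\varepsilon>0$, we have $\sigma(p_0)>0$, $\nu((p_0-\varepsilon,p_0])=0$, and $\nu((p_0,p_0+r])\asymp r^\gamma$ as $r\downarrow0$.*

For example, let weights and rewards be independent and uniform on $[1,2]$. After rescaling the rewards, Corollary 2 gives the order $n^{1/4}(\log n)^{3/4}$. Zhang (2026b) placed this regret between $n^{1/4}$ and $n^{1/4}(\log n)^{7/4}$.

### Organization of the paper

Section 2 reviews earlier work. Section 3 represents the loss through martingales of prices, and Section 4 estimates it. Section 5 constructs a policy and proves Theorem 2 and the upper bound in Theorem 1. Section 6 proves the lower bound, Section 7 derives the corollaries, and Section 8 lists open questions. In Sections 3–6, the symbols $C$, $\lesssim$, and $\asymp$ involve only universal constants.

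## 2. Literature review: knapsack problems and regret

Coffman et al. (1987), Bruss and Robertson (1991), and Rhee and Talagrand (1991) found the first-order behavior of the problem with equal rewards. Arlotto and Xie (2020) proved the logarithmic regret bound, and Jiang and Zhang (2020) extended it to several resources. Arlotto et al. (2026) proved central limit theorems for the reoptimized and optimal policies. Lueker (1998) obtained the order $\log n$ for independent uniform weights and rewards with capacity proportional to $n$.

Unit weights give the multi-secretary problem. Its regret is bounded for finitely supported rewards (Arlotto and Gurvich 2019) and logarithmic for regular densities (Bray 2025). Besbes et al. (2025) studied gaps in the support and vanishing densities, and Zhang (2026a) supplied matching lower bounds. For unit weights, the rate in Corollary 2 is due to these last two papers.

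Jiang et al. (2025) proved an $O(\log^2n)$ bound for networks with finitely many consumption vectors. The work closest to ours is Zhang (2026b). It allows random sizes and several resources, identifies the role of the measure $\nu$, and determines the regret up to logarithmic factors under power-law conditions. Our theorem treats one resource, but it requires no regularity and loses no logarithmic factor.

Several of our tools come from earlier work. Martingale prices are the classical multipliers of stochastic programming (Rockafellar and Wets 1976) and are related to information relaxation (Brown et al. 2010). Charging regret to individual disagreements with the prophet follows Vera and Banerjee (2021). Our policy holds its threshold inside a thinly populated interval, an idea that Besbes et al. (2025) call conservativeness with respect to gaps. Lemma 3 is a weighted counterpart of the online level-set rounding of Naor et al. (2023).

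## 3. A prophet upper bound and its dual

Fix a horizon $k$. Let
$$
g_t(q)=(R_t-qW_t)^+=\int_q^\infty Y_t(z)\,dz,\qquad S(q)=\sum_{t=1}^kY_t(q).
$$
We call a policy *fractional* if it may accept any fraction $u_t\in[0,1]$ of item $t$. For feasible decisions and any $P\ge0$,
$$
Px+\sum_t g_t(P)-\sum_tR_tu_t
=\sum_t\{g_t(P)-(R_t-PW_t)u_t\}+P\Big(x-\sum_tW_tu_t\Big), \tag{2}
$$
and every term on the right is nonnegative. Hence $R_k^*(x)\le Px+\sum_tg_t(P)$, even for random $P$.

For $x>0$, a fractional prophet attains this bound at $P^*=\inf\{q\ge0:S(q)\le x\}$. Her expected reward is
$$
H_k(x)=\int_0^\infty\mathbb E\min\{S(q),x\}\,dq.
$$
She splits at most one item, so $H_k(x)-1\le\mathbb ER_k^*(x)\le H_k(x)$.

The *loss at price $p$* of a policy is $kG(p)+px$ minus its expected reward. The prophet's smallest loss is
$$
\ell_k(p)=\inf_{x\ge0}\{kG(p)+px-H_k(x)\}.
$$

Let $P$ range over the bounded nonnegative functions of the $k$ items that have mean $p$. Let $\lambda_t$ be the conditional mean of $P$ given the first $t$ items. Write $\widetilde Y_t(q)=Y_t(\max\{q,p/2\})$.

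**Lemma 1 (Price martingales).**

1. *For every $P$, we have $L_k(p)\ge\sum_t\mathbb E\int_p^{\lambda_t}Y_t(q)\,dq$.*
2. *For some capacity, a fractional online policy that uses only items with $\rho>p/2$ has loss $\sup_P\sum_t\mathbb E\int_p^{\lambda_t}\widetilde Y_t(q)\,dq$.*
3. *We have $\ell_k(p)\le\sup_P\sum_t\mathbb E\int_p^{P}\widetilde Y_t(q)\,dq$.*

*Proof.* An online policy satisfies $\sum_t\mathbb E[\lambda_tW_tu_t]=\mathbb E[P\sum_tW_tu_t]\le px$. Its expected reward is therefore at most $px+\sum_t\mathbb Eg_t(\lambda_t)$. This proves part 1.

For part 2, consider adapted decisions that vanish when $\rho_t\le p/2$. The remaining weights are at most $2/p$. Choosing the capacity together with the decisions amounts to maximizing
$$
\mathbb E\sum_tR_tu_t-p\operatorname*{ess\,sup}\sum_tW_tu_t
=\inf_P\mathbb E\sum_t(R_t-PW_t)u_t.
$$
The decisions form a weakly compact convex subset of $L^2$. The expectation on the right is affine in each argument and weakly continuous in $u$. By the minimax theorem (Fan 1953), the maximum is attained and may be exchanged with the infimum.

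For fixed $P$, the maximum equals $\sum_t\mathbb E[g_t(\lambda_t)\mathbf 1\{\rho_t>p/2\}]$. Subtracting from $kG(p)$ gives part 2. The same argument without adaptedness gives part 3. ∎

## 4. The loss at a fixed price

### 4.1 Preliminary observations

For $0<a<b$, we have $0\le Y(a)\le1/a$ and
$$
\sigma^2(a)\le\min\Big\{\frac{s(a)}a,\frac1{4a^2}\Big\},\qquad
|\sigma^2(a)-\sigma^2(b)|\le\frac{2\{s(a)-s(b)\}}a. \tag{3}
$$
For the last bound, put $X=Y(a)-Y(b)$. Since $XY(b)=0$, the difference of the variances is $\operatorname{Var}X-2s(b)\mathbb EX$. Moreover, $\operatorname{Var}X\le\mathbb EX/a$ and $s(b)\le1/a$.

Fix $p$ and $\alpha$. A *cell* is a pair $(m,q)$ with $m\in\{p/2,p/4,\dots\}$ and $q\geq p/2$, where either $q=p$ or $q=p\pm2^jm$ for an integer $j\ge0$. We call the cell central, upper, or lower according to the position of $q$. Its interval is $(\min\{q,p-m\},\max\{q,p+m\}]$, and $d$ denotes the $\nu$-mass of this interval. We also write
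$$
y=\max\{m,|q-p|\},\qquad h=1+\log(y/m),\qquad w=\frac{\sigma^2(q)}{d+\alpha/m}.
$$
With $d_m=s(p-m)-s(p+m)$, geometric summation and the definitions give
$$
\sum_{\text{cells}}\frac mq\le C,\qquad mh\le y\le q,\qquad d\le|s(q)-s(p)|+d_m. \tag{4}
$$

**Lemma 2 (Dyadic form).** *The sum $\widetilde\Gamma(\alpha)=\sum_{\text{cells}}mw$ satisfies $1+\widetilde\Gamma(\alpha)\asymp1+\Gamma_p(\alpha)$.*

*Proof.* Write $\Gamma_p(\alpha)=\iint\varphi(z,y)\,dz\,dy/(z+y)$, where $z=p-a$ and $y=b-p$. If $z\le z'\le2z$ and $y\le y'\le2y$, then (3) gives
$$
\varphi(z',y')\le2\varphi(z,y)+\frac2{p+y}.
$$
The rectangle $[z,2z]\times[y,2y]$ has measure comparable to $\min\{z,y\}$ under $dz\,dy/(z+y)$. Compare each dyadic rectangle with its inner and outer corners. This shows that $\Gamma_p(\alpha)$ and the dyadic sum $\sum\min\{z,y\}\varphi(z,y)$ are comparable, up to an additive constant.

The corner $(z,y)$ corresponds to the cell $(z,p+y)$ if $y\ge z$, and to $(y,p-z)$ if $z\ge y$. A central cell has the same interval as $(m,p+m)$. For lower and central cells, evaluating the variance at the right endpoint changes $w$ by at most $4/p$. All the errors are summable by (4). ∎

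### 4.2 An upper bound for every price martingale

**Proposition 1.** *The fractional policy of Lemma 1 has loss at most $C\{1+\mathcal L_k(p)\}$.*

*Proof.* Fix $\alpha$ and a price martingale. The numbers $\mu_t=\mathbb E|\lambda_t-p|$ are nondecreasing and at most $2p$. Each of $(\lambda_t-p)^\pm$ has mean $\mu_t/2$.

Periods with $\mu_t=0$ contribute nothing. Put period $t$ in block $m$ if $8m<\mu_t\le16m$. Since $\widetilde Y_t\le2/p$, the first period of block $m$ contributes at most $16m/p$. The first periods together contribute at most $4$.

Consider any other period of block $m$, and write $\lambda=\lambda_{t-1}$. We assign a cell $(m,q)$ to $\lambda$. If $|\lambda-p|<2m$, take $q=p$. Otherwise take $q=p\pm y$ on the same side as $\lambda$, with $2y\le|\lambda-p|<4y$. The values of $\lambda$ assigned to a cell form its *zone*. Set
$$
e=|s(q)-s(p)|\,|\lambda-q|,\qquad \eta=Y_t(q)-s(q).
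$$
The concave function $z\mapsto\int_p^z\widetilde Y_t$ lies below its supporting line at $q$. The martingale property and $\mathbb E\lambda=p$ then give
$$
\mathbb E\int_p^{\lambda_t}\widetilde Y_t(z)\,dz\le\mathbb E[\eta(\lambda_t-\lambda)-e]. \tag{5}
$$

Outside the central zone, $|\lambda-q|\ge|\lambda-p|/2\ge y$. Each of $(\lambda-p)^\pm$ has mean greater than $4m$, and at most $2m$ of that mean comes from the central zone. Hence $\mathbb Ee\ge md_m$. Also $\mathbb Ey\le9m$. By (4),
$$
\mathbb E[y(d+\alpha/m)]\le\mathbb Ee+9md_m+9\alpha\le10(\mathbb Ee+\alpha). \tag{6}
$$

For each cell at level $m$, let $\phi_q=5(w+1/q)/y$. Define a convex function $\Psi$ by $\Psi(p)=\Psi'(p)=0$ and
$$
\Psi''(z)=\sum_q\phi_q\,\mathbf 1\{z\text{ is within distance }y\text{ of the zone of }q\}.
$$
Each enlarged zone has length at most $6y$, so
$$
0\le\Psi(z)\le30|z-p|\sum_q(w+1/q).
$$
We have $\Psi''\ge\phi_q$ on $[\lambda-y,\lambda+y]$, and $|\eta|\le1/q\le\phi_qy$. Completing the square therefore yields
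$$
\eta(\lambda_t-\lambda)\le\Psi(\lambda_t)-\Psi(\lambda)-\Psi'(\lambda)(\lambda_t-\lambda)+\frac{\eta^2}{2\phi_q}.
$$
The last term has conditional mean at most $y(d+\alpha/m)/10$. By (5) and (6), period $t$ contributes at most $\mathbb E\Psi(\lambda_t)-\mathbb E\Psi(\lambda_{t-1})+\alpha$.

These differences telescope within each block. The total is at most
$$
4+k\alpha+480\sum_{\text{cells}}m(w+1/q).
$$
Now apply (4) and Lemma 2, and minimize over $\alpha$. ∎

### 4.3 A price martingale that matches the bound

**Proposition 2.** *We have $1+L_k(p)\gtrsim1+\mathcal L_k(p)$.*

*Proof.* The function $\widetilde\Gamma$ is finite, continuous, and nonincreasing. If it vanishes identically, there is nothing to prove. Otherwise choose $\alpha$ with $\widetilde\Gamma(\alpha)=k\alpha$. By Lemma 2, it suffices to show that $\widetilde\Gamma(\alpha)\lesssim1+L_k(p)$.

Discard the cells with $w<4/q$, which costs a constant by (4). By (3), the central cells contribute no more than the upper cells plus a constant. Some finite family of retained cells, all upper or all lower, therefore carries at least $\widetilde\Gamma(\alpha)/3-C$. Suppose first that they are upper cells.

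For each of them, set
$$
\theta=\frac2w,\qquad T=\Big\lfloor\frac1{3\theta^2\sigma^2(q)}\Big\rfloor.
$$
Then $\theta\le q/2$ and $\theta\sigma(q)\le1/4$. Thus $1/(6\theta^2\sigma^2(q))\le T\le mw/\alpha$, and the numbers $T$ sum to at most $k$.

*One level.* For each $m$ separately, assign consecutive runs of $T$ periods to its cells, in increasing order of $y$. Let the last run end in period $k$.

Define a martingale $\Lambda^m$ that equals one before the first run. In a period assigned to $(m,q)$, multiply it by
$$
1+\theta\{Y_t(q)-s(q)\}\in[1/2,3/2].
$$
Freeze it permanently once it exceeds $4\sqrt{2y/m}$. Throughout the run of a cell, we then have $\Lambda_t^m\le9\sqrt{y/m}$.

Let $Q$ be the law under which the items have these factors as densities. Under $Q$, each factor has mean $1+\theta^2\sigma^2(q)$. Through the end of the run with $y=2^jm$, the product of these means is at most $e^{(j+1)/3}\le\sqrt{2y/m}$. The maximal inequality for nonnegative martingales shows that $Q(\Lambda^m\text{ is ever frozen})\le1/4$.

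Since $\theta\sigma^2(q)\ge2d$, each period of the run satisfies
$$
\mathbb E[\Lambda_t^mY_t(q)]-s(p-m)\ge\tfrac34\theta\sigma^2(q)-d\ge\tfrac14\theta\sigma^2(q).
$$
The sum of these terms over the run is at least $w/48$.

*All levels.* Define the bounded positive martingale
$$
\lambda_t=p+\sum_m\frac m{32}(\Lambda_t^m-1).
$$
Fix a period. The sums below range over the levels whose runs have begun, and $y(m)$ is the current value of $y$ at level $m$. For dyadic $y$ and $m$,
$$
\sum_{m':\,y(m')\le y}\frac{m'}{32}\Lambda_t^{m'}\le\frac9{32}\sum_{m'\le y}\sqrt{m'y}\le y,
\qquad \sum_{m'\le m}\frac{m'}{32}\le m.
$$

Put $X=\sum m/32$. Divide $[p-X,\lambda_t]$ into pieces of lengths $m\Lambda_t^m/32$, from left to right in increasing order of $y(m)$. The piece for $m$ lies below $p+y(m)$. Next divide $[p-X,p]$ into pieces of lengths $m/32$, from right to left in increasing order of $m$. The piece for $m$ lies above $p-m$. Since $Y_t$ is nonincreasing,
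$$
\int_p^{\lambda_t}Y_t(q)\,dq\ge\sum_m\frac m{32}\{\Lambda_t^mY_t(p+y(m))-Y_t(p-m)\}.
$$
Lemma 1 now gives $L_k(p)\ge\sum mw/1536$, where the sum is over the chosen cells.

For lower cells, use the factors $1-\theta\{Y_t(q)-s(q)\}$ and set $\lambda_t=p-\sum_m m(\Lambda_t^m-1)/32$. This martingale is at least $p/2$. The reflected argument bounds the integral below by
$$
\sum_m\frac m{32}\{Y_t(p+m)-\Lambda_t^mY_t(p-y(m))\},
$$
and the same estimate follows. ∎

## 5. The bracketing policy and its regret

### 5.1 Indivisible items

**Lemma 3 (Online rounding).** *Suppose a fractional online policy uses only items of weight at most $b$. With $b$ more units of capacity, an online policy with indivisible items earns the same expected reward.*

*Proof.* Condition on the items. Let $e_t$ be the rounded cumulative weight minus the fractional cumulative weight. The law of $e_{t-1}$ is determined by the first $t-1$ items. Let $U$ be the randomized quantile of $e_{t-1}$ in this law, and accept item $t$ if $U\le u_t$. The item is then accepted with probability $u_t$.

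Put $\psi(z)=bz(1-z)$. We prove by induction that
$$
\mathbb E[e_t;A]\le\psi(\mathbb P(A))\quad\text{for every event }A.
$$
Taking $A=\{e_t>b\}$ then shows that $e_t\le b$ almost surely.

If $u_t=0$, nothing changes. Otherwise let $A_1=A\cap\{U\le u_t\}$, $A_2=A\cap\{U>u_t\}$, and $A_3=\{U>u_t\}\setminus A$. Denote their probabilities by $a_1,a_2,a_3$. Put $\vartheta=a_1/(a_1+a_3)$, with $0/0=0$. The values of $e_{t-1}$ on $A_1$ are no larger than those on $A_3$. Therefore
$$
\begin{aligned}
\mathbb E[e_{t-1};A]
&\le(1-\vartheta)\mathbb E[e_{t-1};A_2]+\vartheta\,\mathbb E[e_{t-1};A\cup A_3]\\
&\le(1-\vartheta)\psi(a_2)+\vartheta\psi(a_1+a_2+a_3)
=\psi(a_1+a_2)-ba_1a_3.
\end{aligned}
$$
Since $a_1\le u_t$, the new increment contributes
$$
W_t\{a_1(1-u_t)-u_ta_2\}\le W_ta_1a_3\le ba_1a_3.
$$
This completes the induction. ∎

*Proof of Theorem 2.* Round the policy of Proposition 1 with $b=2/p$. This adds $2$ to its loss. Proposition 2 gives the converse. ∎

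**Lemma 4 (Capacity paths).** *For each $p>0$, there are numbers $B_0(p)\le\dots\le B_k(p)$, with increments at most $2/p$, that have the following properties.*

1. *With $j$ periods and capacity $z\ge B_j(p)$, some online policy has loss at most $C\{1+\mathcal L_k(p)\}+p\{z-B_j(p)\}$.*
2. *If $z\ge B_k(p)$ and $k\nu([p,\infty))\ge2z$, then some $k$-period online policy with capacity $z$ has loss at most $C\{1+\mathcal L_k(p)\}$.*

*Proof.* Take the fractional policy of Proposition 1. Let $\beta_j$ be its expected remaining capacity when $j$ periods remain. Average its last $j$ decisions over the first $k-j$ items. The result is a $j$-period fractional policy that is feasible for capacity $\beta_j$. By (2), its loss is no larger than the original loss. Lemma 3 gives part 1 with $B_j=\beta_j+2/p$.

For part 2, put $z'=z-2/p$. Run the $k$-period fractional policy. In addition, accept its rejected portions of items with $\rho\ge p$ until their weight reaches $z'-\beta_k$.

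The total weight $S$ of items with $\rho\ge p$ has mean $\mu\ge2z$ and variance at most $\mu/p$. Each added unit of weight earns at least $p$, so the loss increases by at most
$$
p\,\mathbb E(z'-S)^+\le\frac{p\operatorname{Var}S}{4(\mu-z')}\le\frac12.
$$
Now apply Lemma 3. ∎

### 5.2 The upper bound in Theorem 1

For $k'\le k$, the definition gives $\Phi_{k'}\ge(k'/k)\Phi_k$. Also $\Phi_k\le k$. Taking $k'=\lfloor k/K\rfloor$ shows that, for every positive integer $K$,
$$
\mathcal R(n,Kc)\le2K\{1+\mathcal R(n,c)\}. \tag{7}
$$

Fix $k\le n$ and $x\le c$, and let $A=1+\mathcal R(n,c)$. Call $p>0$ *good* if $\mathcal L_k(p)\le C_0A$, where $C_0>16$ is a large universal constant. By (7), an interval $(a,b)$ with $ks(a)\le8c$ and no good point has $k\Delta((a,b))\le16A$.

*The lowest price.* Let
$$
q_0=\inf\{q>0:ks(q)\le8c\},\qquad q_1=\inf\{q>0:ks(q)\le2c\}.
$$
If $q_0=0$, set $p_0=0$. Otherwise we claim that $[q_0,q_1]$ contains a good price $p_0$. Any such price satisfies $ks(p_0)\le8c$ and $k\nu([p_0,\infty))\ge2c$.

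Suppose the interior contains no good price, and put $\delta=16A/c$. The interval $[q_0,q_1]$ has mass at least $6c/k$. At most $c/k$ of this mass lies farther than $\delta$ from both endpoints. Some endpoint $p$ therefore has mass at least $2c/k$ within distance $\delta$.

For $\alpha=A/k$, the first denominator in $\Gamma_p(\alpha)$ is then always at least $c/(16k)$. Also $\sigma^2(b)\le8c/(kb)$ for $b>p$. Hence
$$
\Gamma_p(\alpha)\le128\int_{p/2}^p\int_p^\infty\frac{db\,da}{b(b-a)}\le C,
$$
and $p$ is good.

*A grid of prices.* There are good prices $p_1<\dots<p_N$ above $p_0$ such that, with $p_{N+1}=\infty$,
$$
k\Delta((p_i,p_{i+1}))\le16A+1\qquad(0\le i\le N).
$$
Indeed, divide $(p_0,p_0+1/\varepsilon]$ into intervals of length $\varepsilon$, and select a good point from each interval that has one. Each resulting value of $\Delta$ exceeds that of an interval without good points by at most
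$$
\mathbb E\min\{R,\varepsilon W\}+\mathbb E[R;\rho>1/(2\varepsilon)].
$$
This error tends to zero with $\varepsilon$.

*The policy.* Set $B_j(0)=\infty$ and $B_j(\infty)=0$. If $x\ge B_k(p_0)$, part 2 of Lemma 4 bounds the regret by $CA$. Otherwise there are consecutive grid points $a<b$ with $B_k(b)\le x<B_k(a)$.

Let $z$ be the remaining capacity when $j$ periods remain. As long as
$$
j>0\quad\text{and}\quad B_j(b)+2/b<z<B_j(a),
$$
accept the next item if and only if $\rho>(a+b)/2$. An accepted item weighs less than $2/b$, so it fits. If $b=\infty$, omit the lower condition on $z$ and reject every item.

Each such step leaves capacity between $B_{j-1}(b)$ and $B_{j-1}(a)+2/a$. When this phase ends, set $P=b$ if $b<\infty$ and $z\le B_j(b)+2/b$. Otherwise set $P=a$. If periods remain, follow the policy of Lemma 4 for price $P$.

The loss at price $P$ from that time on is at most $CA$. This includes the case $j=0$ and $z<B_0(a)$, in which the loss is $az$. That loss vanishes if $a=0$ and is at most $aB_0(a)\le CA$ otherwise.

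Finally, apply (2) with this random $P$. Whichever endpoint is chosen, an item in the first phase contributes at most $W\operatorname{dist}(\rho,(a,b)^c)$. The regret is therefore at most $k\Delta((a,b))+CA\lesssim A$. ∎

## 6. A matching regret lower bound

Fix $k$ and $c$, and set $M=1+\operatorname{Reg}(k,4c)$. We will prove that
$$
\Phi_k((a,b))\lesssim M\qquad\text{whenever }ks(a)\le c. \tag{8}
$$
Applying (8) with $c/4$ in place of $c$, and then using (7), completes the proof of Theorem 1.

### 6.1 Intervals of small mass

The prophet's price can fall on either side of an interval of small mass. Any online decision about an item in that interval therefore risks a loss.

**Lemma 5.** *For each $K\ge1$, there is a constant $C_K$ with the following property. Let $J=(a,b)$, where $0<a<q<b<\infty$, and let $h\ge1$. Suppose that*
$$
ks(q)\le2c,\qquad \nu(J)\le K\sigma(q)\sqrt{h/k},\qquad q\sigma(q)\sqrt{k/h}\ge C_K.
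$$
*Then*
$$
k\int_J\min\{\operatorname{dist}(z,J^c),\,|J|e^{-h/2}\}\,d\nu(z)\le C_KM.
$$

*Proof.* Write $\sigma=\sigma(q)$, and set
$$
\varepsilon=\frac1{28800K^2},\quad N=\lfloor\varepsilon k\rfloor,\quad
\xi=\sigma\sqrt{N(1+K^2\varepsilon h)},\quad\theta=\frac{120\xi}{N\sigma^2}.
$$
Then $\xi\ge\max\{\sigma\sqrt N,N\nu(J)\}$. If $C_K$ is large, (3) and the hypotheses give $N\ge\max\{2,\varepsilon k/2\}$ and $\theta\le q$. In particular, $Ns(q)\ge Nq\sigma^2\ge120\xi$.

Consider the $N$-period problem with capacity $x=(N-1)s(q)+30\xi\le4c$. We use both the original law and the law with density $1+\theta\{Y(q)-s(q)\}\in[0,2]$.

Call a block of at most $N$ items *typical* for a law if two conditions hold. Its demand at price $q$ is within $6\xi$ of its mean, and its total weight with ratios in $J$ is at most $8\xi$. By the Chebyshev and Markov inequalities, a block is typical with probability at least $1/2$ under either law.

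Fix $t\le N/2$. Suppose that the first $t-1$ items are typical for the original law, that $\rho_t\in J$, and that $W_t\le\xi$. There are two relevant outcomes for the last $N-t$ items.

- If they are typical for the original law, then $S(a)\le(N-1)s(q)+29\xi<x$. Hence $P^*\le a$.
- If they are typical for the tilted law, their mean demand has risen by at least $60\xi$. Then $S(z)>x$ for all $z<b$, so $P^*\ge b$.

The first outcome has probability at least $1/2$. By the Cauchy–Schwarz inequality, the second has original probability at least
$$
\tfrac14(1+\theta^2\sigma^2)^{-N}\ge\tfrac14e^{-14400-h/2}.
$$
Apply (2) with $P=P^*$. Whatever decision is made about item $t$, its term has conditional mean at least a universal multiple of
$$
W_t\min\{\rho_t-a,\,(b-\rho_t)e^{-h/2}\}.
$$
For an optimal policy, all the terms together have mean at most $H_N(x)-v_N(x)\le M$. Summing over $t\le N/2$ proves the claim for items in the lower half of $J$ with $W\le\xi$.

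For the upper half, use capacity $(N-1)s(q)-30\xi>0$ and tilt in the opposite direction. Finally, $N\,\mathbb P(\rho\in J,W>\xi)\le1$, and every item satisfies $W\operatorname{dist}(\rho,J^c)\le R\le1$. The items with $W>\xi$ therefore contribute at most $k/N$. ∎

### 6.2 Analysis of the prophet's loss

**Lemma 6.** *For $K\ge2$, let $U$ be the supremum of $m\sigma(q)\sqrt{kh}$ over the cells at $p$ with $d\le14\sigma(q)\sqrt{Kh/k}$, and let $U=0$ if there are none. Then*
$$
\ell_k(p)\le Ce^{-K}\{1+\mathcal L_k(p)\}+CK+32\sqrt K\,U.
$$

*Proof.* We bound the expression in part 3 of Lemma 1. Fix a nonconstant $P$, and choose $m$ with $8m<\mathbb E|P-p|\le16m$.

Associate with the central cell the prices within distance $m$ of $p$. Associate with any other cell $(m,q)$ the prices on its side whose distance from $p$ lies in $[y,2y)$. Let $Z_q\le y$ be the length of the part of this set that lies between $p$ and $P$. Put $N_q=|S(q)-ks(q)|$. Since $\mathbb EP=p$, monotonicity gives
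$$
\sum_t\mathbb E\int_p^P\widetilde Y_t\le\sum_q\mathbb E\big[Z_q\{N_q-k|s(q)-s(p)|\}\big].
$$
The numbers $\mathbb EZ_q$ sum to at most $16m$. The upper cells contribute at least $3m$ to this sum, and so do the lower cells. By (4), the last display is at most $\sum_q\mathbb E[Z_q(N_q-kd/7)]$.

Set $t_q=2\sigma(q)\sqrt{kKh}+4Kh/q$ and $\tau_q=\max\{t_q,kd/7\}$. Then
$$
Z_q(N_q-kd/7)\le Z_q(t_q-kd/7)^++y(N_q-\tau_q)^+.
$$
Since $mh\le q$, the first terms have total mean at most $32\sqrt K\,U+64K$.

For the second terms, Bernstein's inequality gives $\mathbb P(N_q>t)\le2e^{-\psi(t)}$, where $\psi(t)=t^2/(2k\sigma^2(q)+2t/q)$. The ratio $\psi(t)/t$ is nondecreasing, and $\psi(\tau_q)\ge Kh$. Integrating the tail yields
$$
\mathbb E(N_q-\tau_q)^+\le Ce^{-Kh}\big[\min\{\sigma(q)\sqrt k,\ \sigma^2(q)/d\}+1/q\big].
$$
For any $\alpha>0$, considering the cases $d\ge\alpha/m$ and $d<\alpha/m$ shows that
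$$
m\min\{\sigma(q)\sqrt k,\ \sigma^2(q)/d\}\le k\alpha+2mw.
$$
Also $ye^{-Kh}\le e^{-K}m(m/y)$ and $\sum_qm/y\le5$. The second terms thus total at most $Ce^{-K}\{k\alpha+\widetilde\Gamma(\alpha)+1\}$. Lemma 2 completes the proof. ∎

If $\mathcal L_k(p)$ is much larger than the regret, then the prophet must also lose heavily at $p$. Lemma 6 converts that fact into a wide interval of small mass around $p$.

**Lemma 7 (Witnesses).** *There is a universal $K_0\ge1$ such that, for every sufficiently large $\Theta$, some $\Theta'$ has the following property. Suppose that $ks(p)\le c$ and $\mathcal L_k(p)\ge\Theta'M$. Then there are $h\ge1$ and a bounded open interval $J\subset(p/2,\infty)$, with midpoint $q$, such that the numbers*
$$
D=K_0\sigma(q)\sqrt{h/k},\qquad r=\frac{\Theta M}{kD}
$$
*satisfy*
$$
\nu(J)\le D,\quad(p-r,p+r)\subset J,\quad|J|\ge re^{h-1},\quad
q\sigma(q)\sqrt{k/h}\ge\frac\Theta{2K_0},\quad ks(q)\le2c.
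$$

*Proof.* We first show that
$$
L_k(p)\le\ell_k(p)+M+2. \tag{9}
$$
For $x\le4c$, we have $H_k(x)-v_k(x)\le M$. For $x>4c$,
$$
H_k(x)-px\le H_k(4c)-4cp+\int_p^\infty\mathbb E(S(z)-4c)^+\,dz.
$$
The integrand is at most $c$ when $z\le1/c$. For larger $z$, the fourth central moment of $S(z)$ is at most $4c^2/z^2$, so the integrand is at most $4/(27cz^2)$. The integral is therefore below $2$, which proves (9).

Combine (9) with Theorem 2 and Lemma 6, choosing $K$ to be a large universal constant. We obtain $\mathcal L_k(p)\lesssim U+M$. Thus there is a cell $(m,q')$ with $d\le14\sigma(q')\sqrt{Kh/k}$ for which $m\sigma(q')\sqrt{kh}/M$ is as large as we wish, provided that $\Theta'$ is large enough.

Let $J$ be the interior of the interval of this cell. Its midpoint satisfies $q\ge q'/2$. By (3) and (4),
$$
\frac{|\sigma^2(q)-\sigma^2(q')|}{\sigma^2(q')}\le\frac{4d}{q'\sigma^2(q')}\le\frac{56\sqrt K}{m\sigma(q')\sqrt{kh}}\le\frac12.
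$$
Taking $K_0=20\sqrt K$ gives $\nu(J)\le D$. For large $\Theta'$, we also have $r\le m$, which gives the next two assertions.

Since $rh\le|J|\le2q$,
$$
q\sigma(q)\sqrt{k/h}=\frac{q\Theta M}{K_0rh}\ge\frac\Theta{2K_0}.
$$
For large $\Theta$, this implies $D\le q\sigma^2(q)/2\le s(q)/2$. As $s(q)\le s(p)+D$, the final assertion follows. ∎

### 6.3 Proof of the lower bound

Let $C'$ be the largest of the constants in Lemma 5 for $K\in\{1,7K_0,29K_0\}$. Choose $\Theta$ large in terms of $C'$ and $K_0$.

Consider $I=(a_0,b_0)$ with $ks(a_0)\le c$. If some $p\in I$ has $\mathcal L_k(p)<\Theta'M$, then (8) holds. Otherwise every $p\in I$ has a witness. Fix one for each $p$, and write $D(p)$ for its value of $D$.

*Step 1: Some witness has $D\ge\nu(I)/28$.* Suppose that $p\in I$ has witness $J=(a,b)$ and that $\nu([p,b_0))>7D$. Let $p'$ be the smallest point with $\nu([b,p'])\ge6D$. Then $p'\in I$, and the interval $(a,p')$ has mass at most $7D$.

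Apply Lemma 5 to $(a,p')$. Its integrand is at least $r/2$ on $[b,p'-r/2]$, so that set has mass at most
$$
\frac{2C'M}{kr}=\frac{2C'D}{\Theta}\le D.
$$
Hence $\nu((p'-r/2,p'])\ge5D$. If $D(p')\le2D$, the witness of $p'$ would have radius at least $r/2$ and would contain this mass. That is impossible. We conclude that
$$
D(p')>2D(p),\qquad\nu([p,p'))\le7D(p).
$$

Start from a point $p$ with $\nu([p,b_0))\ge\nu(I)/2$, and repeat this move. The values of $D$ at least double and $\nu(I)$ is finite, so the process stops. At the final point, the mass remaining to the right is at most $7D$. Summing the geometric series gives $\nu(I)/2\le14D$.

*Step 2: This witness forces $k\Delta(I)\lesssim M$.* The interval $\widetilde J=I\cup J$ has mass at most $29D$. Put $\omega=|J|e^{-h/2}/4$. Lemma 5 gives
$$
k\int_{\widetilde J}\min\{\operatorname{dist}(z,\widetilde J^c),\omega\}\,d\nu(z)\le C'M. \tag{10}
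$$
The inner interval $J'=\{z:\operatorname{dist}(z,\widetilde J^c)>\omega\}$ contains $q$. By (10),
$$
\nu(J')\le\frac{C'M}{k\omega}
\le\frac{4eC'K_0}{\Theta}\,\sigma(q)\sqrt{\frac{he^{-h}}k}
\le\frac{\sigma(q)}{\sqrt k}.
$$
Apply Lemma 5 once more, now to $J'$ with $K=h=1$. It gives $k\Delta(J')\le C'M$. Adding (10), we obtain
$$
k\Delta(I)\le k\Delta(\widetilde J)\le2C'M.
$$
This proves (8) and completes the proof of Theorem 1. ∎

## 7. On equal and unequal rewards

Constants may now depend on the law and on $c$. We write $z=p-a$ and $y=b-p$ in the integral $\Gamma_p$. When $c=\infty$, it suffices to consider $k=n$, because $\Phi_k$ is nondecreasing in $k$.

*Proof of Corollary 1, part 1.* For $q>1/\bar w$,
$$
-s'(q)=q^{-3}f(1/q)\ge\kappa s(q)/q.
$$
For $p\ge2/\bar w$, it follows that $s(a)-s(b)\ge\kappa s(b)(b-a)/b$. By (3), the integrand of $\Gamma_p(1/k)$ is at most
$$
\min\{\kappa^{-1}(b-a)^{-2},\,k/p^2\}.
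$$
Hence $\mathcal L_k(p)\lesssim1+\log k$. Intervals that begin below $2/\bar w$ enter $\mathcal R(n,c)$ only for bounded $k$. This proves the upper bound.

For the lower bound, choose $p_*$ with $ns(p_*)=c$, and let $I=(p_*,2p_*)$. The two bounds on $wf/F$ give $p_*\gtrsim n^{1/(1+\kappa')}$. On $[p_*/2,4p_*]$, they also give
$$
-s'(q)\asymp\sigma^2(q)\asymp\frac1{np_*}.
$$
Thus $n\Delta(I)\asymp p_*$. If $p\in I$ and $n\alpha\le\sqrt{p_*}$, the integrand is at least a constant times $y^{-2}$ on the region $p_*^{3/4}<y<z<2y<p_*/2$. Its integral has order at least $\log p_*$. Therefore $\Phi_n(I)\gtrsim\log n$. ∎

The typical class of Arlotto and Xie requires that $w^3f(w)$ be nondecreasing and that $F(\lambda w)\le\gamma F(w)$ near zero, for some $\lambda,\gamma\in(0,1)$. These conditions give
$$
(1-\gamma)F(w)\le\int_{\lambda w}^wf(u)\,du\le\frac{wf(w)}{2\lambda^2}.
$$
The upper bound in part 1 thus covers their entire class.

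*Proof of part 2.* Every interval with $\Delta>0$ contains a price $p>1$. At such a price, $-s'(q)=2s(q)/q$ for $q\ge p$. The integrand of $\Gamma_p(1/n)$ is therefore at most $\min\{1/(y(z+y)),\,n/p^2\}$. Its integral is $O(\log^2n)$.

Conversely, take $I=(1,1+n^{-1/4})$, for which $n\Delta(I)\asymp\sqrt n$. Let $p\in I$ and $\alpha\le n^{-1/2}$. On the region $n^{-1/4}<y<z<1/4$, the first denominator is at most $3y$ and $\sigma^2(b)\asymp1$. Hence
$$
\Gamma_p(\alpha)\gtrsim\iint\frac{dz\,dy}{zy}\asymp\log^2n,
$$
and $\Phi_n(I)\gtrsim\log^2n$. ∎

*Proof of part 3.* Let $\tau(q)=\nu((0,q])=(1+1/q)e^{-1/q}$, so that $\tau'/\tau=1/(q^2(1+q))$. Put $\delta=\sqrt{(\log\log n)/n}$, and define $p_*$ by $\tau(p_*)=\delta$. Set $\omega=p_*^2\asymp\log^{-2}n$. The claimed order is $n\delta\omega$.

An interval inside $(0,p_*]$ has $n\Delta\le n\int_0^{p_*}\tau\lesssim n\delta\omega$. Prices above one have $\mathcal L_n(p)=O(\log n)$ by the proof of part 1.

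For $p_*\le p\le1$ and $y\le1$, the formula for $\tau'/\tau$ gives
$$
s(a)-s(b)\gtrsim\tau(p)\Big\{\frac{\min\{z+y,p^2\}}{p^2}+\frac{y^2}{p^4}\Big\}.
$$
Integrate separately over $z+y\le p^2$ and $z+y>p^2$. The range $y>1$ contributes $O(1)$, so
$$
\Gamma_p(\alpha)\lesssim1+\frac{p^2}{\tau(p)}\Big\{\log\frac ep+\log\Big(1+\frac{\tau(p)p^2}\alpha\Big)\Big\}.
$$
We also have $p^2\lesssim\omega\sqrt{\tau(p)/\delta}$. Taking $\alpha=\delta\omega$ yields $\mathcal L_n(p)\lesssim n\delta\omega$.

For the lower bound, take $I=(p_*-\omega,p_*)$, for which $n\Delta(I)\asymp n\delta\omega$. Let $p\in I$ and $\alpha\le\delta\omega$. On the region $\omega/2<y<\omega<z<p/2$, the first denominator is $O(\delta)$ and $\sigma^2(b)\asymp1$. Therefore
$$
\Gamma_p(\alpha)\gtrsim(\omega/\delta)\log(p_*/\omega)\asymp n\delta\omega.\qquad∎
$$

*Proof of Corollary 2.* Put $r=(\log n/n)^{1/(2\gamma)}$ and $\alpha_0=r^{1+\gamma}$. The claimed order is $n\alpha_0=r^{1-\gamma}\log n$.

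An interval with $\Delta>0$ contains a point $p$ of the support of $\nu$. At that point, $s(a)-s(b)\gtrsim\min\{z,y\}^\gamma$ on the bounded range where $\sigma^2(b)\ne0$. Thus
$$
\Gamma_p(\alpha_0)\lesssim1+\int_0^1\frac{\log(e/m)}{m^\gamma+\alpha_0/m}\,dm\lesssim r^{1-\gamma}\log n.
$$

Under the additional hypotheses, we may assume $\varepsilon<p_0/2$. The interval $I=(p_0,p_0+r)$ has $n\Delta(I)\asymp n\alpha_0$. Let $p\in I$ and $\alpha\le\alpha_0$. On the region $r/2<y<r<z<\varepsilon$, the first denominator is $O(r^\gamma)$, and $\sigma^2(b)\asymp1$ by (3). Hence $\Gamma_p(\alpha)\gtrsim r^{1-\gamma}\log n$, and $\Phi_n(I)\gtrsim n\alpha_0$. ∎

## 8. Conclusions and future directions

The order of the prophet's advantage in a knapsack problem is determined by the two curves $s$ and $\sigma^2$. Theorem 1 establishes this for arbitrary weights and bounded rewards. Its constants are universal, so it also applies when the distribution changes with $n$.

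Three questions remain open here. First, Theorem 1 takes a supremum over horizons and capacities, and it does not determine the regret at each prescribed pair $(k,x)$. Second, our estimates leave leading constants undetermined. They do not settle the conjecture of Arlotto and Xie that reoptimization is within an additive constant of the optimal policy. Third, Lemma 1 has a counterpart for several resources, but both the bracketing policy and the witness argument use the order of the real line. We do not know a comparable formula for networks.

## References

Arlotto, A. and Gurvich, I. (2019). Uniformly bounded regret in the multisecretary problem. *Stochastic Systems* 9, 231–260.

Arlotto, A., Kuo, Y.-T., and Xie, X. (2026). Reoptimization in the dynamic and stochastic knapsack problem: from near-optimality to distributional equivalence. arXiv:2611.37827.

Arlotto, A. and Xie, X. (2020). Logarithmic regret in the dynamic and stochastic knapsack problem with equal rewards. *Stochastic Systems* 10, 170–191.

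Besbes, O., Kanoria, Y., and Kumar, A. (2025). Dynamic resource allocation: algorithmic design principles and spectrum of achievable performances. *Operations Research*. arXiv:2205.09078.

Bray, R. L. (2025). Logarithmic regret in multisecretary and online linear programs with continuous valuations. *Operations Research*.

Brown, D. B., Smith, J. E., and Sun, P. (2010). Information relaxations and duality in stochastic dynamic programs. *Operations Research* 58, 785–801.

Bruss, F. T. and Robertson, J. B. (1991). "Wald's lemma" for sums of order statistics of i.i.d. random variables. *Advances in Applied Probability* 23, 612–623.

Coffman, E. G., Flatto, L., and Weber, R. R. (1987). Optimal selection of stochastic intervals under a sum constraint. *Advances in Applied Probability* 19, 454–473.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39, 42–47.

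Jiang, J., Ma, W., and Zhang, J. (2025). Degeneracy is OK: logarithmic regret for network revenue management with indiscrete distributions. *Operations Research*.

Jiang, J. and Zhang, J. (2020). Online resource allocation with stochastic resource consumption. Preprint.

Lueker, G. S. (1998). Average-case analysis of off-line and on-line knapsack problems. *Journal of Algorithms* 29, 277–305.

Naor, J., Srinivasan, A., and Wajc, D. (2023). Online dependent rounding schemes for bipartite matchings, with applications. arXiv:2301.08680.

Papastavrou, J. D., Rajagopalan, S., and Kleywegt, A. J. (1996). The dynamic and stochastic knapsack problem with deadlines. *Management Science* 42, 1706–1718.

Rhee, W. and Talagrand, M. (1991). A note on the selection of random variables under a sum constraint. *Journal of Applied Probability* 28, 919–923.

Rockafellar, R. T. and Wets, R. J.-B. (1976). Nonanticipativity and $L^1$-martingales in stochastic optimization problems. *Mathematical Programming Study* 6, 170–187.

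Vera, A. and Banerjee, S. (2021). The Bayesian prophet: a low-regret framework for online decision making. *Management Science* 67, 1368–1391.

Zhang, J. (2026a). Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150.

Zhang, J. (2026b). Online resource allocation with continuous random consumption: regret under degeneracy. arXiv:2607.02196.
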